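\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\X}{\bm{X}}
\newcommand{\M}{\bar{M}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}}

\begin{document}
\begin{center}
\textbf{\textsf{An elementary proof of Gerner's theorems on boundary field lines and typical field lines of Beltrami flows}}
\end{center}
\begin{center}
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

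{\small\noindent\textbf{Abstract:} Consider a non-trivial Beltrami field tangent to the boundary of a compact $3$-manifold with trivial first de Rham cohomology. Gerner proved that its boundary zeros are nowhere dense in the boundary, and that all remaining boundary field lines are embedded lines whose limit sets consist of zeros. We give a short proof of this theorem under the original hypotheses. It uses no doubling of the manifold and no Hodge theory, and it quotes no unique continuation theorem or elliptic estimate. Instead, one differential inequality on small spheres and hemispheres shows that every zero has finite order. Gerner's second theorem, that on a manifold of finite volume almost every field line is non-constant and recurrent, then follows in a few lines.}

\section{Introduction}
A smooth vector field $\X$ on an oriented Riemannian $3$-manifold $(\M,g)$ is a \textbf{weak Beltrami field} if
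\begin{equation}\label{I1}
\curl(\X)=\lambda\X\quad\text{and}\quad\dv(\X)=0
\end{equation}
for some locally bounded function $\lambda$. Such fields describe force-free magnetic fields and steady flows of an ideal fluid. They fall outside Arnold's structure theorem for steady flows, \cite[Chapter II]{AK98}, and their field lines can be knotted and linked in arbitrary ways, \cite{EP12}. It is therefore natural to ask:

\medskip
\noindent\textit{Which restrictions does (\ref{I1}) place on the field lines of every solution?}
\medskip

\noindent Gerner gave two answers in \cite{G21}, which we state as Theorems \ref{T1} and \ref{T2}. His proof of Theorem \ref{T1} has three parts. To show that $\X$ cannot vanish on an open piece of the boundary, he extends it by zero to a doubled manifold and applies the unique continuation theorem of Aronszajn, Krzywicki and Szarski, \cite{AKS62}. To show that $\X$ is a gradient on the boundary, he observes that its dual $1$-form is closed there, and controls the cohomology of the boundary by solving a boundary value problem from Hodge theory, \cite{S95}. He then combines the theory of gradient flows with a classification of integral curves. The main difficulty lies in \cite{AKS62}, a paper of 37 pages based on Carleman estimates, which is used again for Theorem \ref{T2}. The later work \cite{G22} sharpens the result on boundary zeros by a reflection argument, and also rests on \cite{AKS62}.

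The purpose of this note is to prove both theorems without this machinery. There are two simplifications.

\medskip
\noindent\textit{First}: We prove directly that all zeros have finite order. In logarithmic polar coordinates, (\ref{I1}) gives an evolution equation $u'=Au$, up to a small error, with $A$ symmetric. A single differentiation of $\langle Au,u\rangle/\norm{u}^2$ shows that $u$ cannot decay faster than a power of the radius. Two features keep the argument short. The only derivative occurring in $\langle Au,u\rangle$ is itself a component of $Au$, so no elliptic estimate is needed. Also, tangency of $\X$ is exactly the condition that allows integration by parts on a hemisphere, so boundary and interior points are treated at once.

\medskip
\noindent\textit{Second}: The exact sequence of the pair $(\M,\partial\M)$ replaces the boundary value problem. The potential of the boundary field provides an explicit inverse of each field line, which replaces the classification of integral curves.

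\medskip
Beyond calculus on manifolds, the proof of Theorem \ref{T1} uses only textbook cohomology, namely de Rham's theorem and Lefschetz duality. The proof of Theorem \ref{T2} uses Poincar\'e recurrence.

Several of the ideas come from earlier work. Differentiating the above quotient is the logarithmic convexity method of Agmon and Nirenberg, \cite{AN67}. The quotient is a first order analogue of Almgren's frequency, which was applied to unique continuation in \cite{GL86} and, at boundary points, for instance in \cite{AE97}. Adapting the metric to the coordinate radius by a conformal factor goes back to \cite{AKS62}. The closest argument we know is that of Booss-Bavnbek and Wojciechowski, \cite[Chapter 8]{BW93}. They split a Dirac operator along geodesic spheres and obtain continuation from open sets by means of a Carleman estimate and G\aa rding's inequality. The gradient structure on the boundary, the use of recurrence, and the rank two observation in Proposition \ref{P} are due to Gerner, \cite{G21}; see \cite{HS89} and \cite{B99} for earlier results on zero sets. The duality argument is classical.

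\section{Main results}
\textbf{Conventions:} As in \cite{G21}, a $3$-manifold $(\M,g)$ is smooth, Hausdorff, second countable, connected, oriented and Riemannian, and may have a boundary. It is \textit{simple} if $H^1_{dR}(\M)=\{0\}$. Vector fields are smooth up to the boundary. We write $\xi:=g(\X,\cdot)$ for the $1$-form dual to $\X$, $\gamma_p$ for the field line with $\gamma_p(0)=p$, and $\omega(p)$, $\alpha(p)$ for its sets of accumulation points as time tends to $+\infty$, $-\infty$. The \textit{order} of a zero of $\X$ is the lowest order of a derivative of the components of $\xi$ which does not vanish there. It is infinite if there is no such derivative. Repeated indices are summed.

\begin{thm}[{\cite[Theorem 2.1]{G21}}]\label{T1}
Let $(\M,g)$ be a compact, simple $3$-manifold whose boundary has $N\geq1$ components, and let $\X\not\equiv0$ be a weak Beltrami field tangent to $\partial\M$. Denote by $K$ the set of zeros of $\X$ on $\partial\M$.
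\begin{itemize}
\item[(i)] $K$ is closed and nowhere dense in $\partial\M$.
\item[(ii)] For $p\in\partial\M\setminus K$, the field line $\gamma_p$ is a smooth embedding of $\mathbb{R}$ into $\partial\M$. Each of $\omega(p)$ and $\alpha(p)$ is a non-empty subset of $K$, and is either a single point or an infinite set without isolated points.
\item[(iii)] $K$ has at least $2N$ elements.
\end{itemize}
\end{thm}

\begin{cor}[{\cite[Corollary 2.2]{G21}}]\label{C}
If moreover $K$ has only finitely many non-isolated points, then every boundary field line converges to a point of $K$ in each time direction.
\end{cor}

All the analysis is contained in the next two statements, which assume neither compactness nor simplicity. The first is a special case of the results of \cite{AKS62} and \cite{G22}, but our proof is independent of them.

\begin{lem}[Finite order of zeros]\label{L}
Let $\X\not\equiv0$ be a weak Beltrami field on a $3$-manifold $(\M,g)$, tangent to the possibly empty boundary. Then every zero of $\X$ in $\M$ has finite order.
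\end{lem}

\begin{prop}\label{P}
Under the hypotheses of Lemma \ref{L}, the zero set of $\X$ is contained, in each chart, in a countable union of smooth curves of $\mathbb{R}^3$. In particular it is a null set in $\M$, and its intersection with $\partial\M$ is closed and nowhere dense in $\partial\M$.
\end{prop}

The same proposition gives the description of typical field lines.

\begin{thm}[{\cite[Theorem 2.6]{G21}}]\label{T2}
Let $(\M,g)$ be a $3$-manifold of finite volume, and let $\X\not\equiv0$ be a weak Beltrami field which is tangent to $\partial\M$ and has a global flow.
\begin{itemize}
\item[(i)] The boundary points at which $\X\neq0$ form an open and dense subset of $\partial\M$.
\item[(ii)] For almost every $p\in\M$, the field line $\gamma_p$ is non-constant and $p\in\omega(p)\cap\alpha(p)$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{T1}}
We establish Lemma \ref{L} and Proposition \ref{P} before turning to the dynamics.

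\head{Proof of Lemma \ref{L}:} The zeros of infinite order form a closed set and $\M$ is connected. So it suffices to show that $\X$ vanishes near any such zero $p$.

\head{Step 1:} \textit{Polar coordinates.} Choose coordinates $x$ centred at $p$ with $g_{ij}(0)=\delta_{ij}$. If $p$ is an interior point, let $D$ be a small ball $\{|x|\leq R\}$. Otherwise take boundary normal coordinates, so that $g^{13}=g^{23}=0$ on the boundary $\{x_3=0\}$, and let $D$ be a small half ball $\{|x|\leq R,\ x_3\geq0\}$. All $O$-terms below are uniform on $D\setminus\{0\}$, and the constant $C$ may change from line to line. On $D\setminus\{0\}$ set
\[
r:=|x|,\qquad t:=\log r,\qquad \kappa:=\frac{g^{ij}x_ix_j}{r^2},\qquad \rho:=\frac{r}{\sqrt{\kappa}},\qquad \hat g:=\rho^{-2}g.
\]
The $\hat g$-gradient of $t$ is $V=\kappa^{-1}g^{ij}x_j\partial_i$. It satisfies $|V|_{\hat g}^2=Vt=1$ and is tangent to $\partial\M$. Its flow therefore identifies $D\setminus\{0\}$ with $(-\infty,\log R]\times S$, where $S:=D\cap\{r=R\}$ is a sphere or a closed hemisphere, in such a way that
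\[
V=\partial_t,\qquad \hat g=dt^2+h_t
\]
for a family of metrics $h_t$ on $S$. A prime will denote the derivative in $t$.

Since $g^{ij}-\delta^{ij}=O(r)$, we have $\kappa=1+O(r)$ and $\partial_k\kappa=O(1)$ in the coordinates $x$. Consequently
\begin{equation}\label{E1}
\partial_kV^i=\delta^i_k+O(r),\qquad |d\log\rho-dt|_{\hat g}=\tfrac12\rho\,|d\log\kappa|_g=O(r).
\end{equation}
The first estimate gives $(\mathcal{L}_Vg)_{ij}=2g_{ij}+O(r)$ and the second gives $V\log\rho=1+O(r)$. As $h_t'=\mathcal{L}_V\hat g=\rho^{-2}\left(\mathcal{L}_Vg-2(V\log\rho)g\right)$, we obtain
\begin{equation}\label{E2}
-Cr\,h_t\leq h_t'\leq Cr\,h_t.
\end{equation}

\head{Step 2:} \textit{The evolution equation.} Write $\xi=a\,dt+b$, where $a$ is a function and $b$ a $1$-form on $S$, both depending on $t$. Put $u:=(a,b)$ and $|u|:=|\xi|_{\hat g}=\rho|\X|_g$. Let $d_S$ and $\dv_S$ be the differential and the divergence on $(S,h_t)$. We have $d\xi=dt\wedge(b'-d_Sa)+d_Sb$, and $\lambda$ is bounded on $D$, so the curl equation gives
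\[
|b'-d_Sa|_{h_t}\leq|d\xi|_{\hat g}=\rho^2|\lambda||\X|_g=O(r|u|).
\]
By the conformal transformation rule for the divergence in dimension $3$, together with (\ref{E1}) and (\ref{E2}), the divergence equation gives
\[
0=\rho^2\dv_g\xi=\dv_{\hat g}\xi+\hat g(d\log\rho,\xi)=a'+\dv_Sb+a+O(r|u|).
\]
Thus, pointwise,
\begin{equation}\label{E3}
u'=Au+O(r|u|),\qquad\text{where}\quad Au:=(-\dv_Sb-a,\ d_Sa).
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ be the $L^2$ product and norm on $(S,h_t)$. If $S$ is a hemisphere, the conormal $\nu$ of $\partial S$ is normal to $\partial\M$ for $\hat g$, hence also for $g$, and so $b(\nu)=g(\X,\nu)=0$. In both cases the divergence theorem yields
\begin{equation}\label{E4}
\langle d_S\varphi,b\rangle=-\langle\varphi,\dv_Sb\rangle\qquad\text{for all }\varphi\in C^\infty(S).
\end{equation}

\head{Step 3:} \textit{A lower bound for $\norm{u}$.} Define
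\[
H(t):=\norm{u}^2,\qquad Q(t):=\langle Au,u\rangle=2\langle d_Sa,b\rangle-\norm{a}^2,
\]
where the last equality is (\ref{E4}) with $\varphi=a$. The area of $(S,h_t)$ is bounded, by (\ref{E2}) and $r=e^t$. As $p$ has infinite order, it follows that
\begin{equation}\label{E5}
H(t)=O(e^{kt})\qquad\text{for every }k\in\mathbb{N}.
\end{equation}
When we differentiate an $L^2$ product $\langle v_1,v_2\rangle$, the variation of the metric contributes $O(r)\norm{v_1}\norm{v_2}$, by (\ref{E2}). Using (\ref{E3}), then (\ref{E4}) with $\varphi=a'$, and the trivial bound $\norm{d_Sa}\leq\norm{Au}$, we find
\begin{align*}
H'&=2\langle u',u\rangle+O(r)H=2Q+O(r)H,\\
Q'&=2\langle d_Sa',b\rangle+2\langle d_Sa,b'\rangle-2\langle a',a\rangle+O(r)\left(\norm{d_Sa}\norm{b}+\norm{a}^2\right)\\
&=2\langle u',Au\rangle+O(r)\left(\norm{Au}\norm{u}+H\right)\\
&=2\norm{Au}^2+O(r)\left(\norm{Au}\norm{u}+H\right).
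\end{align*}
Suppose that $H(t_0)>0$ for some $t_0$, and let $(t_1,t_0]$, $t_1\geq-\infty$, be the largest interval of this form on which $H>0$. On it put
\[
F:=Q/H,\qquad w:=\norm{Au-Fu}/\norm{u}.
\]
Since $Au-Fu$ is orthogonal to $u$, we have $\norm{Au}^2/H=F^2+w^2$. Hence
\[
F'=\frac{Q'}{H}-F\frac{H'}{H}=2w^2+O(r)(1+|F|+w)\geq-Cr(1+|F|),
\]
where we used $2w^2-Crw\geq-C^2r^2/8$ and $r\leq R$. This gives $(\arsinh F)'\geq-Ce^t$. Integrating from $t$ to $t_0$, we see that $F$ is bounded above on $(t_1,t_0]$. Therefore $H'/H=2F+O(r)\leq m$ for some constant $m$, and
\[
H(t)\geq H(t_0)\,e^{m(t-t_0)}\qquad\text{for }t_1<t\leq t_0.
\]
If $t_1$ is finite, this contradicts $H(t_1)=0$. If $t_1=-\infty$, it contradicts (\ref{E5}). So $H\equiv0$, and $\X$ vanishes on $D$. $\square$

\head{Proof of Proposition \ref{P}:} Fix a chart and regard the components $\xi_j$ as smooth functions on an open subset of $\mathbb{R}^3$ containing its image. For a multi-index $\beta$ and indices $j,k$, consider the points at which $\partial^\beta\xi_j$ and $\partial^\beta\xi_k$ vanish and have linearly independent gradients. By the implicit function theorem they form a smooth, possibly empty, $1$-dimensional submanifold. We claim that these countably many submanifolds contain all zeros of $\X$ in the chart.

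Let $p$ be a zero. Its order $n\geq1$ is finite by Lemma \ref{L}. Choose $\beta$ with $|\beta|=n-1$ such that the matrix $B_{ij}:=\partial_i\partial^\beta\xi_j(p)$ is non-zero. All three functions $\partial^\beta\xi_j$ vanish at $p$, so we need only show that $B$ has rank at least two. Since $\xi_j=O(|x-p|^n)$ and $\partial_i\xi_j=O(|x-p|^{n-1})$, equations (\ref{I1}) give
\[
\partial_i\xi_j-\partial_j\xi_i=O(|x-p|^n),\qquad g^{ij}(p)\,\partial_i\xi_j=O(|x-p|^n)
\]
on a ball or half ball around $p$. The left hand sides are smooth, so their derivatives of order $n-1$ vanish at $p$. Thus $B$ is symmetric and $g^{ij}(p)B_{ij}=0$. A symmetric matrix of rank one has the form $\pm v_iv_j$ with $v\neq0$, and $g^{ij}(p)v_iv_j>0$. Hence $B$ does not have rank one, which proves the claim.

A countable union of smooth curves has zero volume and meets the plane $\{x_3=0\}$ in a set of zero area. Since the zero set is closed and countably many charts cover $\M$, the remaining assertions follow. $\square$

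\head{Proof of Theorem \ref{T1}:} Part (i) is contained in Proposition \ref{P}.

Let $\iota:\partial\M\to\M$ be the inclusion and $\mathrm{vol}_g$ the volume form. If $v_1,v_2$ are tangent to the boundary, then $d\xi(v_1,v_2)=\lambda\,\mathrm{vol}_g(\X,v_1,v_2)=0$, because the three vectors lie in a plane. So $\iota^*\xi$ is closed. Consider the exact sequence, with real coefficients,
\[
H^1(\M)\longrightarrow H^1(\partial\M)\longrightarrow H^2(\M,\partial\M).
\]
The first group is zero by hypothesis and de Rham's theorem. Lefschetz duality states that $H^k(\M,\partial\M)\cong H_{3-k}(\M)$ for a compact, oriented $3$-manifold, \cite[Theorem 3.43]{H02}. So the last group is isomorphic to $H_1(\M)$, which is zero because its dual is $H^1(\M)$. Hence $H^1(\partial\M)=0$ and $\iota^*\xi=df$ for a smooth function $f$ on $\partial\M$. In other words, $\X|_{\partial\M}$ is the gradient of $f$ in the induced metric, and $K$ is the set of critical points of $f$.

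Each boundary component is a closed surface. On it $f$ attains its maximum and its minimum, at two points which can be chosen distinct. This proves (iii).

Now let $p\in\partial\M\setminus K$. The field line $\gamma_p$ stays in the compact surface $\partial\M$, exists for all times, and never meets $K$. Therefore $\psi:=f\circ\gamma_p$ satisfies $\psi'=|\X\circ\gamma_p|_g^2>0$, and is a diffeomorphism of $\mathbb{R}$ onto a bounded open interval $J$. The immersion $\gamma_p$ has the continuous inverse $\psi^{-1}\circ f$ on its image, so it is an embedding.

The set $\omega(p)=\bigcap_{T>0}\overline{\gamma_p([T,\infty))}$ is a nested intersection of non-empty, compact, connected sets, so it is non-empty, compact and connected. It is invariant under the flow, and $f=\sup J$ on it. For $q\in\omega(p)$ the function $f\circ\gamma_q$ is thus constant, and $|\X(q)|_g^2=(f\circ\gamma_q)'(0)=0$. Hence $\omega(p)\subseteq K$. Finally, a connected metric space with more than one point has no isolated points and is infinite. Reversing time gives the same conclusions for $\alpha(p)$. This proves (ii). $\square$

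\head{Proof of Corollary \ref{C}:} By (ii), an infinite limit set would consist of infinitely many non-isolated points of $K$. So each limit set is a single point, and the field line converges to it because $\partial\M$ is compact. $\square$

\begin{rem}
If $\X$ is not tangent to the boundary, Proposition \ref{P} still applies to the interior of $\M$. The interior zero set of any non-trivial weak Beltrami field is therefore countably $1$-rectifiable. Since we never differentiate $\lambda$, the bounds on its derivatives assumed for this in \cite[Proposition 2.9]{G21} are not needed. Likewise, smoothness of $\lambda$ can be weakened to local boundedness in \cite[Corollary 2.3]{G22}, which bounds the Hausdorff dimension of the full zero set of a tangent field by $1$.
\end{rem}

\section{Proof of Theorem \ref{T2}}
Proposition \ref{P} gives (i), and shows that $\gamma_p$ is non-constant for almost every $p$.

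Poincar\'e's recurrence theorem states that if $\phi$ is a measure preserving map of a finite measure space and $W$ is measurable, then almost every $p\in W$ satisfies $\phi^n(p)\in W$ for infinitely many $n\in\mathbb{N}$, \cite[Theorem 1.4]{W82}. Since $\dv(\X)=0$, the time-one map of the flow and its inverse preserve the finite Riemannian measure of $\M$. Apply the theorem to both maps and to each member $W$ of a countable base of the topology. Outside a countable union of null sets, every point $p$ then returns to each of its neighbourhoods at arbitrarily large positive and negative times. This means that $p\in\omega(p)\cap\alpha(p)$, which proves (ii). $\square$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AE97} V. Adolfsson and L. Escauriaza. $C^{1,\alpha}$ domains and unique continuation at the boundary. \textit{Comm. Pure Appl. Math.} 50 (1997), 935--969.
\bibitem{AN67} S. Agmon and L. Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. \textit{Comm. Pure Appl. Math.} 20 (1967), 207--229.
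\bibitem{AK98} V. I. Arnold and B. A. Khesin. \textit{Topological Methods in Hydrodynamics}. Springer, 1998.
\bibitem{AKS62} N. Aronszajn, A. Krzywicki and J. Szarski. A unique continuation theorem for exterior differential forms on Riemannian manifolds. \textit{Ark. Mat.} 4 (1962), 417--453.
\bibitem{B99} C. B\"ar. Zero sets of solutions to semilinear elliptic systems of first order. \textit{Invent. Math.} 138 (1999), 183--202.
\bibitem{BW93} B. Booss-Bavnbek and K. P. Wojciechowski. \textit{Elliptic Boundary Problems for Dirac Operators}. Birkh\"auser, 1993.
\bibitem{EP12} A. Enciso and D. Peralta-Salas. Knots and links in steady solutions of the Euler equation. \textit{Ann. of Math.} 175 (2012), 345--367.
\bibitem{GL86} N. Garofalo and F.-H. Lin. Monotonicity properties of variational integrals, $A_p$ weights and unique continuation. \textit{Indiana Univ. Math. J.} 35 (1986), 245--268.
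\bibitem{G21} W. Gerner. Typical field lines of Beltrami flows and boundary field line behaviour of Beltrami flows on simply connected, compact, smooth manifolds with boundary. arXiv:2005.06590, 2020. Statements are numbered as in this version.
\bibitem{G22} W. Gerner. A unique continuation theorem for exterior differential forms on Riemannian manifolds with boundary. arXiv:2207.02029, 2022.
\bibitem{HS89} R. Hardt and L. Simon. Nodal sets for solutions of elliptic equations. \textit{J. Differential Geom.} 30 (1989), 505--522.
\bibitem{H02} A. Hatcher. \textit{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{S95} G. Schwarz. \textit{Hodge Decomposition -- A Method for Solving Boundary Value Problems}. Lecture Notes in Mathematics 1607, Springer, 1995.
\bibitem{W82} P. Walters. \textit{An Introduction to Ergodic Theory}. Springer, 1982.
\end{thebibliography}}
\end{document}
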